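# Scalable Monte Carlo Inference and the Efficiency Bound for a Simulation Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a parameter of a partially observed Markov process can be estimated when the latent dynamics are known only through a simulator, called $\rho$ times per observation. We derive an explicit variance $V(\rho)$ and prove that it is a local asymptotic minimax bound over all adaptive procedures. We construct one estimator that attains it in every model of a geometrically ergodic class, on general state spaces. In particular, the Cramér–Rao bound is reached whenever the number of calls per observation diverges, however slowly. When the parameter enters only the dynamics, no bounded number suffices. At a finite budget, the optimal estimating function is in general not the likelihood score.

## 1. Introduction

### 1.1 Background and motivation

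A partially observed Markov process (POMP) consists of a latent chain $X_t$ with transition kernel $Q_\theta$ and observations $Y_t\sim G_\theta(X_t,\cdot)$. Often $G_\theta$ is given by a formula, while $Q_\theta$ is a computer program that can be run but has no tractable density. Methods that only run the program are called plug-and-play [12]. Their error has a statistical part and a Monte Carlo part. The question is how small the total can be, given $n$ observations and $B_n$ calls to the program.

Earlier work has approached this question from two sides.

- **Monte Carlo likelihoods.** For i.i.d. data, Ning, Ionides and Ritov [17] fit a cubic to simulated log-likelihoods on an $n^{-1/4}$ neighborhood. They obtain efficiency with $B_n\gg n^{3/2}$, which is also the classical requirement for simulated maximum likelihood [15], and they leave dependent data to future work. For POMP models, particle approximations to the maximum likelihood estimator use a number of particles that grows with $n$ [18]. The correlated pseudo-marginal method costs order $n^{3/2}$ per iteration in favorable cases [6]. The metamodel of [19] targets a proxy that can differ from the true parameter. The samplers of [24] scale better, but they evaluate the transition density.

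- **Simulated moments.** Indirect inference [8, 9] removes simulation bias by computing the same statistic on real and simulated data. Its efficiency in dynamic models is studied in [1, 4]. For i.i.d. data, Nickl and Pötscher [16] and Kaji, Manresa and Pouliot [14] obtain $1+1/\rho$ times the Cramér–Rao bound from a simulated sample of size $\rho n$. That sample is recomputed at every trial parameter, and these recomputations are not counted in $\rho$.

Each of these results concerns a particular method. To our knowledge, the best variance over all methods has not been identified.

### 1.2 Our contributions

The contributions are three-fold. Let $a^\top\theta$ be the target, let the rest of $\theta$ be a nuisance parameter, and let $B_n/n\to\rho$.

1. **A lower bound for all procedures.** Consider functions $\psi$ of finitely many consecutive observations, normalized so that the gradient of $E_\theta\psi$ is $a$. Let $\Sigma(\psi)$ be the long-run variance of $\psi$. Let $\sigma_\psi$ be the standard deviation, given the latent past, of the effect of one latent transition on the expected sum of all the $\psi$'s. We prove that no procedure improves on
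$$V(\rho)=\inf_\psi\Big\{\Sigma(\psi)+\frac{(E\sigma_\psi)^2}{\rho}\Big\}.$$
The calls may depend arbitrarily on the data and on earlier calls. The bound therefore covers bootstrap particle filters, iterated filtering, particle MCMC, approximate Bayesian computation and neural methods.

2. **An estimator that attains it.** Every call is counted, including those used for search and tuning. The estimator needs no transition density, no smoothness in the state and no starting value. It comes with a consistent standard error.

3. **The cost of full efficiency.** Any budget with $B_n/n\to\infty$ gives the Cramér–Rao bound, for dependent as well as independent data. This replaces the $n^{3/2}$ of [17] by a rate that cannot be improved in general. For i.i.d. data, $V(\rho)$ has a closed form that runs from the semiparametric bound at $\rho=0$ to the parametric bound at $\rho=\infty$.

Several ingredients come from earlier work. The weighted ensemble sampler is due to Huber and Kim [13]. Webber, Aristoff and Simpson [23] showed that $(E\sigma)^2$ is its optimal variance constant for a given function of a given chain; their lower bound is for weighted ensembles only. The martingale form of gradients for Markov chains is as in [10]. The i.i.d. formula is related to the Ibragimov–Has'minskii model of direct and indirect observations, studied by Bickel and Ritov [2]. Lemma 3.3 is a finite-horizon form of van Handel's theorem [22] that nondegenerate observations preserve ergodicity, and we give a direct proof.

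### 1.3 Organization of the paper

Section 2 states the results and their scope. Section 3 proves the lower bound. Section 4 constructs the estimator and completes the proofs. Table 1 lists the notation, and the appendices prove the lemmas.

## 2. The efficiency bound for POMP models

### 2.1 Model setup

The state space $\mathsf X$ and observation space $\mathsf Y$ are standard Borel. The set $\Theta\subset\mathbb R^d$ is compact, $\theta_0$ is an interior point, and $x_*\in\mathsf X$ is a fixed state. Put
$$P_\theta(x;dx',dy)=Q_\theta(x,dx')\,G_\theta(x',dy).$$
We write $\|\cdot\|_{TV}$ for the $L^1$ norm of a signed measure.

A *window function* with window $k$ is a bounded measurable $\psi:\mathsf Y^k\to\mathbb R$. We write $\psi_t=\psi(Y_{t-k+1},\dots,Y_t)$, and $m_\psi(\theta)$ for its stationary mean.

**Assumption 2.1.** There are $W:\mathsf X\to[1,\infty)$, $C<\infty$ and $r\in(0,1)$ such that the following hold for all $\theta$, $x$ and $t$.

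1. $Q_\theta$ has an invariant law $\pi_\theta$, with $\|Q_\theta^t(x,\cdot)-\pi_\theta\|_{TV}\le CW(x)r^t$ and $Q_\theta^tW\le CW$.
2. There is a score $s(x,x',y)\in\mathbb R^d$ with $\int s\,dP_{\theta_0}(x)=0$ and $\int|s|^4dP_{\theta_0}(x)\le CW(x)$, such that
$$\int\Big(\sqrt{dP_\theta(x)}-\big(1+\tfrac12(\theta-\theta_0)^\top s\big)\sqrt{dP_{\theta_0}(x)}\Big)^2\le CW(x)|\theta-\theta_0|^4 .$$
3. $G_{\theta_0}(x,dy)=g(x,y)\nu(dy)$ for a probability measure $\nu$ and a density $g>0$.
4. Each $m_\psi$ is continuous on $\Theta$. The stationary law of $(Y_t)$ at any $\theta\ne\theta_0$ differs from that at $\theta_0$. The matrix $\mathcal I$ in (2.2) is nonsingular.

**Remark 2.1.** Condition 1 is geometric ergodicity, and it implies $\pi_\theta(W)\le CW(x_*)$. We do not need the two-sided bounds on the transition kernel used in classical likelihood theory [3]. Conditions 1–3 hold with $W(x)=1+x^4$ for the stable scalar linear Gaussian and stochastic volatility models. The i.i.d. latent variable model of [17] is the case where $Q_\theta(x,\cdot)$ does not depend on $x$. Our smoothness condition is of second order on $(X,Y)$, while theirs is of fourth order on $Y$, so neither implies the other.

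Unless stated otherwise, $E$, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the stationary two-sided process at $\theta_0$ and its $L^2$ space. We abbreviate $m_\psi=m_\psi(\theta_0)$. Let
$$\mathcal F_t=\sigma(X_j,Y_j:j\le t),\qquad \mathcal X_t=\sigma(X_j:j\le t),\qquad \mathcal H=\{\xi\in L^2(\mathcal F_1):E[\xi\mid\mathcal F_0]=0\}.$$
For $\xi\in\mathcal H$, let $\xi_t$ be its time shifts, with $\xi_1=\xi$. The coordinates of $s=s(X_0,X_1,Y_1)$ lie in $\mathcal H$. So does
$$D^\psi=\sum_{t\ge1}\big(E[\psi_t\mid\mathcal F_1]-E[\psi_t\mid\mathcal F_0]\big).\tag{2.1}$$
Lemmas 3.1 and 3.2 show that $\|D^\psi\|^2$ is the long-run variance of $\psi$, and that $\nabla m_\psi(\theta_0)=\langle D^\psi,s\rangle$.

Let $\mathcal S$ be the closure of $\{D^\psi\}$ in $\mathcal H$, let $\Pi$ be the orthogonal projection onto $\mathcal S$, and set
$$\mathcal I=E[\Pi s\,(\Pi s)^\top].\tag{2.2}$$
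By Proposition 3.4, this is the Fisher information per observation.

**Definition 2.2.** A *call* takes $\theta\in\Theta$ and a finite path $(x_0,\dots,x_j)$, and returns a fresh draw of the next state. In the model above, the draw has law $Q_\theta(x_j,\cdot)$. A *procedure with budget $B_n$* knows $\Theta$ and $G$, observes $Y_1,\dots,Y_n$, and may randomize. It makes at most $B_n$ calls, each chosen measurably from everything seen so far, and it returns an estimate.

A procedure tailored to one family $Q$ would need no calls. A meaningful bound must therefore let the simulator vary.

Take $\ell\ge0$ and a bounded function $h(z,x')$, where $z$ lists the last $\ell$ states of a path. Short paths are padded with $x_*$. Let $x$ be the current state, and define
$$\bar h_\theta=h-\int h(z,\cdot)\,dQ_\theta(x,\cdot),\qquad h_\theta=\frac{\bar h_\theta}{\big(1+\int\bar h_\theta(z,\cdot)^2\,dQ_\theta(x,\cdot)\big)^{1/2}},\qquad Q^\varepsilon_\theta=(1+\varepsilon h_\theta)Q_\theta .$$
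We call $h$ a *tilt with memory $\ell$*. Under $Q_\theta$, the function $h_\theta$ has mean zero and variance at most one. For small $\varepsilon$, $Q^\varepsilon$ is again a simulator. When $\ell>1$, it is a POMP simulator whose internal state holds $\ell$ values.

**Definition 2.3.** Under the *local alternative* $(v,u,h)$, with $v\in\mathbb R^d$ and $u\in\mathbb R$, all calls are answered by $Q^{u/\sqrt n}$. For $t\ge1$, the data are generated by this same simulator and $G$, at $\theta_n=\theta_0+v/\sqrt n$. The process up to time $0$ keeps its stationary law at $\theta_0$. When $\rho=\infty$, only $u=0$ is allowed.

### 2.2 The main result

Fix $a\ne0$. For $\xi\in\mathcal H$ and $\rho\in(0,\infty]$, define
$$M(\xi)=E\Big[\Big(E\big[E[\xi\mid\mathcal X_1]^2\,\big|\,\mathcal X_0\big]\Big)^{1/2}\Big],\tag{2.3}$$
$$V(\rho)=\min\Big\{\|\xi\|^2+\frac{M(\xi)^2}{\rho}\ :\ \xi\in\mathcal S,\ \langle\xi,s\rangle=a\Big\}.\tag{2.4}$$
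The map $M$ is a seminorm with $M(\xi)\le\|\xi\|$, so the minimum exists and is unique. For $\rho=\infty$, the minimizer is $\xi_*=a^\top\mathcal I^{-1}\Pi s$, and $V(\infty)=a^\top\mathcal I^{-1}a$.

**Theorem 2.4.** *Suppose Assumption 2.1 holds and $B_n/n\to\rho\in(0,\infty]$.*

*(i) Let $\tau_n$ be the output of any sequence of procedures with budgets $B_n$. Let $w\ge0$ be symmetric and nondecreasing on $[0,\infty)$. Then*
$$\sup_F\ \liminf_{n\to\infty}\ \max_{(v,u,h)\in F}E_{v,u,h}\,w\big(\sqrt n(\tau_n-a^\top\theta_n)\big)\ \ge\ \int w\,dN(0,V(\rho)),$$
*where $F$ ranges over finite sets of local alternatives.*

*(ii) The procedure of Section 4.1 has budget $B_n$ and does not depend on $Q$ or $\theta_0$. Under every local alternative, its outputs satisfy*
$$\sqrt n(\hat\tau_n-a^\top\theta_n)\Rightarrow N(0,V(\rho)),\qquad \hat V_n\xrightarrow{p}V(\rho).$$

Thus equality holds in (i) for every bounded $w$, and $\hat\tau_n\pm z_{1-\alpha/2}(\hat V_n/n)^{1/2}$ is an asymptotically exact confidence interval.

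The next theorem covers the case where the order of the latent chain is known. Replace $\mathcal X_0$ and $\mathcal X_1$ in (2.3) by $\sigma(X_0)$ and $\sigma(X_0,X_1)$. Call the resulting quantities $M^{(1)}$ and $V^{(1)}$.

**Theorem 2.5.** *Assume the conditions of Theorem 2.4.*

*(a) If only tilts with memory one are allowed, part (i) holds with $V^{(1)}(\rho)\le V(\rho)$ in place of $V(\rho)$. If $\mathsf X$ is countable, a modified procedure satisfies part (ii) with $V^{(1)}(\rho)$ under these alternatives.*

*(b) Suppose the $X_t$ are i.i.d. Let $\dot l=E[s\mid Y_1]$ be the score of one observation, and let $Ab=E\big[E[b(Y_1)\mid X_1]\,\big|\,Y_1\big]$. Then*
$$V(\rho)=a^\top\mathcal I_\rho^{-1}a,\qquad \mathcal I_\rho=E\big[\dot l\,\big((\mathrm{Id}+A/\rho)^{-1}\dot l\big)^\top\big],$$
*and part (i) holds with tilts of memory zero.*

**Corollary 2.6.** *Suppose Assumption 2.1 holds.*

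*(a) $V(\infty)\le V(\rho)\le V(\infty)+M(\xi_*)^2/\rho\le(1+1/\rho)V(\infty)$.*

*(b) If $B_n/n\to\infty$, there is a procedure with budget $B_n$ whose output satisfies*
$$\sqrt n(\hat\theta_n-\theta_0)=\mathcal I^{-1}n^{-1/2}\sum_{t=1}^n(\Pi s)_t+o_P(1).$$

*(c) If $G_\theta$ does not depend on $\theta$, then $V^{(1)}(\rho)>V(\infty)$ for every finite $\rho$, and $V^{(1)}(\rho)\to\infty$ as $\rho\to0$.*

Part (b) says that the Monte Carlo error is negligible relative to the statistical error, which is the goal set in [17]. Part (c) says that, for such models, no bounded number of calls per observation gives efficiency, even among first-order simulators.

**Remark 2.2.** In Theorem 2.5(b), take $d=a=1$, and let $\mu$ be the spectral measure of $A$ at $\dot l$. Then
$$\mathcal I_\rho=\int\frac{\rho}{\rho+\lambda}\,\mu(d\lambda).$$
The optimal estimating function is proportional to $(\mathrm{Id}+A/\rho)^{-1}\dot l$. For finite $\rho$, the score itself is optimal only when it is an eigenfunction of $A$. As $\rho\to0$, $\mathcal I_\rho$ tends to $\mu(\{0\})$, the efficient information of the mixture model with unknown latent law. When this is positive and $A\dot l\neq0$, using the score in (2.4) loses an unbounded factor as $\rho\to0$.

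**Remark 2.3.** The results have three limits.

- They are asymptotic, for a fixed and correctly specified model. The tuning in Section 4.1 is chosen for the proof.
- Calls use fresh randomness. Methods that control the random inputs of the simulator, such as [7], are outside Definition 2.2.
- If $\mathsf X$ is uncountable and the visible state is known to be first-order Markov, we show only that the optimum lies between $V^{(1)}(\rho)$ and $V(\rho)$. Corollary 2.6 is unaffected.

## 3. Developing a proof of the lower bound

Assumption 2.1 is in force from here on, and $C$ may change from line to line.

### 3.1 A martingale approximation

For a window function $\psi$, put $U_t=\sum_{j\ge1}(E[\psi_{t+j}\mid\mathcal F_t]-m_\psi)$.

**Lemma 3.1.** *Let $\psi$ have window $k$ and $|\psi|\le1$. Then $\|U_t\|_{L^q}\le C_qk$ for every $q<\infty$, and*
$$\psi_t-m_\psi=D^\psi_t+U_{t-1}-U_t.\tag{3.1}$$
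*The variable $D_t^\psi$ depends on at most $k+1$ consecutive coordinates. For $\xi\in\mathcal H$ and $p\ge k$,*
$$\Big|\langle D^\psi,\xi\rangle-\sum_{t=1}^pE[\psi_p\xi_t]\Big|\le C\|\xi\|\,r^{(p-k)/2}.\tag{3.2}$$
*For fixed $k$, the map $\psi\mapsto D^\psi$ is $L^2$-continuous on uniformly bounded sets.*

*Proof.* See Appendix A. ∎

**Lemma 3.2.** *Put $\delta=\theta-\theta_0$. We have*
$$\|P_\theta(x)-P_{\theta_0}(x)\|_{TV}\le CW(x)|\delta|,\qquad |h_\theta-h_{\theta_0}|\le C_h\|P_\theta(x)-P_{\theta_0}(x)\|_{TV}.$$
*Started from $x_*$ or from $\pi_{\theta_0}$, the laws of $(X_t,Y_t)_{t\le p}$ at $\theta$ and $\theta_0$ are within $Cp|\delta|$ in total variation. If $\psi$ has window $k\le p$ and $|\psi|\le1$, then*
$$|m_\psi(\theta)-m_\psi-\delta^\top\langle D^\psi,s\rangle|\le C\big(p^2|\delta|^{7/4}+r^{(p-k)/2}\big).\tag{3.3}$$

*Proof.* See Appendix A. ∎

### 3.2 Preliminary analysis

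We will reveal the latent state at widely spaced times. The next lemma shows that this says little about the process in between.

**Lemma 3.3.** *For every $\varepsilon>0$ there is an integer $\kappa$ with the following property. Let $k>2\kappa$, and let $Z$ be a function of $(X_t,Y_t)_{\kappa\le t\le k-\kappa}$ with $|Z|\le1$. Then there is a function $\phi$ of $Y_1,\dots,Y_k$ such that*
$$E\Big|E\big[Z\,\big|\,(Y_t)_{t\in\mathbb Z},(X_t)_{t\le0},(X_t)_{t\ge k}\big]-\phi\Big|\le\varepsilon .$$

*Proof.* See Appendix B. ∎

**Proposition 3.4.** *Let $\ell\ge1$, and let $\zeta\in\mathcal H\cap L^4$ be a function of $(X_{1-\ell},\dots,X_1,Y_1)$. Put $S_k(\zeta)=k^{-1/2}\sum_{t=1}^k\zeta_t$. Let $\mathcal R_k$ be generated by all the $Y_t$ and by the $X_t$ with $t\le0$ or $t>k-\ell$. Then*
$$\lim_k\big\|E[S_k(\zeta)\mid\mathcal R_k]\big\|=\lim_k\big\|E[S_k(\zeta)\mid Y_{1:k}]\big\|=\|\Pi\zeta\|.$$

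*Proof.* By Burkholder's inequality, $S_k(\zeta)$ is bounded in $L^4$. Deleting a fixed number of terms at each end changes it by $O(k^{-1/2})$. Truncate the remaining sum and apply Lemma 3.3 with $k-\ell+1$ in place of $k$. This shows that $E[S_k(\zeta)\mid\mathcal R_k]$ is within $o(1)$ in $L^1$ of a function of $Y_{1:k}$. Hence the two conditional expectations differ by $o(1)$ in $L^1$. By the $L^4$ bound, they also differ by $o(1)$ in $L^2$.

Let $\xi=\zeta-\Pi\zeta$, and let $\psi$ be the sign of $E[S_k(\xi)\mid Y_{1:k}]$. Since $\langle D^\psi,\xi\rangle=0$, (3.2) with $p=k$ gives
$$E\big|E[S_k(\xi)\mid Y_{1:k}]\big|\le C\|\xi\|k^{-1/2}.$$
So $E[S_k(\zeta)\mid Y_{1:k}]$ is within $o(1)$ in $L^1$ of a variable whose norm is at most $\|\Pi\zeta\|$. It is also bounded in $L^4$, so the upper limit of its norm is at most $\|\Pi\zeta\|$.

Conversely, fix $\psi$. By (3.1), $S_k(D^\psi)$ is within $o(1)$ in $L^2$ of a function of $Y_{1:k}$. Also $\langle S_k(\zeta),S_k(D^\psi)\rangle=\langle\zeta,D^\psi\rangle$. The lower limit is therefore at least $\langle\zeta,D^\psi\rangle/\|D^\psi\|$. Take the supremum over $\psi$. ∎

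The score of $Y_{1:k}$ given $X_0$ is $E[\sum_{t=1}^k s_t\mid X_0,Y_{1:k}]$. Proposition 3.4 shows that its covariance is $k\mathcal I+o(k)$.

**Lemma 3.5.** *With $u=0$ and $\rho u^2=0$ when $\rho=\infty$,*
$$\frac1{V(\rho)}=\inf\Big\{\|\Pi(v^\top s+uh_{\theta_0})\|^2+\rho u^2\ :\ a^\top v=1,\ u\in\mathbb R,\ h\text{ a tilt}\Big\}.\tag{3.4}$$
*The same identity holds for $V^{(1)}$ with tilts of memory one. In the i.i.d. case it holds with tilts of memory zero for $V^{(0)}$, which is defined by using $M^{(0)}(\xi)=\|E[\xi\mid X_1]\|$ in (2.4).*

*Proof.* See Appendix C. ∎

An adaptive procedure gathers a random amount of information from its calls. We make this amount deterministic by adding observations.

Let $\rho<\infty$, and fix a procedure and a tilt. Let $H_b$ be the value of $h_\theta$ at the input and output of call $b$, and let $\sigma_b^2\le1$ be its conditional variance under the null. Add idle calls, with $H_b=\sigma_b=0$, so that there are exactly $B_n$ calls. After call $b$, reveal a further variable
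$$\epsilon_b\sim N\big(u\,n^{-1/2}(1-\sigma_b^2)^{1/2},\,1\big).$$
The *complete experiment* records $(X_t,Y_t)_{t\le n}$, the calls, the $\epsilon_b$ and the procedure's own randomization. When $\rho=\infty$ we have $u=0$, and all terms involving $u$ below are absent.

**Proposition 3.6.** *Put $\zeta=v^\top s+uh_{\theta_0}$, $\mathcal J=\|\zeta\|^2+\rho u^2$ and*
$$\Delta_n=\frac1{\sqrt n}\sum_{t=1}^n\zeta_t+\frac u{\sqrt n}\sum_{b=1}^{B_n}\big(H_b+(1-\sigma_b^2)^{1/2}\epsilon_b\big).$$
*For each $\alpha\in\mathbb R$, the log-likelihood ratio of $(\alpha v,\alpha u,h)$ in the complete experiment is $\alpha\Delta_n-\alpha^2\mathcal J/2+o_P(1)$ under the null. Moreover, $\Delta_n\Rightarrow N(0,\mathcal J)$.*

*Proof.* We use the martingale criterion for local asymptotic normality (cf. [20]). Suppose step $i$ of an experiment has conditional densities $p_i$ under the null and $p_i'$ under the alternative. Let $\eta_i$ be a martingale difference array that satisfies the Lindeberg condition and whose conditional variances sum to $\mathcal J+o_P(1)$. If
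$$\sum_i\int\big(\sqrt{p_i'}-(1+\eta_i/2)\sqrt{p_i}\big)^2\xrightarrow{p}0,\tag{3.5}$$
then the log-likelihood ratio is $\sum\eta_i-\mathcal J/2+o_P(1)$, and $\sum\eta_i\Rightarrow N(0,\mathcal J)$.

Take $\alpha=1$, and put $\delta=v/\sqrt n$ and $\varepsilon=u/\sqrt n$. Generate the data first, and let $p_\theta$ be the density of $P_\theta(X_{t-1})$. For a data step, the difference inside (3.5) is
$$\Big\{\sqrt{p_{\theta_n}}-(1+\tfrac12\delta^\top s)\sqrt{p_{\theta_0}}\Big\}+\tfrac\varepsilon2\big(h_{\theta_n}\sqrt{p_{\theta_n}}-h_{\theta_0}\sqrt{p_{\theta_0}}\big)+O(\varepsilon^2)\sqrt{p_{\theta_n}}.$$
Its squared norm is at most $CW(X_{t-1})n^{-3/2}$, by Assumption 2.1(2) and Lemma 3.2. The conditional variances sum to $\|\zeta\|^2+o_P(1)$ by the ergodic theorem.

A call and its added variable contribute $O(\varepsilon^4)$ to (3.5), and their conditional variance is exactly $\varepsilon^2$. The rule that chooses the calls cancels from the likelihood ratio. Bounded fourth moments give the Lindeberg condition. ∎

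### 3.3 Proof of Theorem 2.4(i)

Fix $(v,u,h)$ with $a^\top v=1$. Let $\ell\ge1$ bound the memory of $h$, and fix $k>\ell$. Divide $1,\dots,n$ into blocks of length $k$. The last incomplete block contributes $o_P(1)$ to $\Delta_n$ and is ignored.

Let $\mathcal K_n$ record everything in the complete experiment, except that among $X_1,\dots,X_n$ it keeps only the last $\ell$ states of each block. Then $\tau_n$ is $\mathcal K_n$-measurable. Write
$$\Delta_n=\Delta_n'+\Delta_n'',\qquad \Delta_n'=E[\Delta_n\mid\mathcal K_n].$$

Under the null, the calls depend on the data only through $Y_{1:n}$. By the Markov property, the block sums of $\zeta_t$ are therefore independent given $\mathcal K_n$. Their conditional laws form a stationary ergodic sequence. The ergodic theorem and Lindeberg's theorem show that the conditional law of $\Delta_n''$ converges in probability to $N(0,\mathcal J'')$, where
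$$\mathcal J''=\|\zeta\|^2-\|E[S_k(\zeta)\mid\mathcal R_k]\|^2 .$$
Factoring the characteristic function of $\Delta_n$ then gives $\Delta_n'\Rightarrow N(0,\mathcal J_k)$, with
$$\mathcal J_k=\mathcal J-\mathcal J''=\|E[S_k(\zeta)\mid\mathcal R_k]\|^2+\rho u^2 .$$

By Proposition 3.6, the complete likelihood ratios are uniformly integrable and their singular parts vanish asymptotically. So the likelihood ratio on $\mathcal K_n$ is their conditional expectation, up to $o_P(1)$. Truncate the ratio at a constant, integrate over the conditional law of $\Delta_n''$, and let the constant grow. The result is
$$\exp\big(\alpha\Delta_n'-\alpha^2\mathcal J_k/2\big)+o_P(1).$$
Thus the family $(\alpha v,\alpha u,h)$ is locally asymptotically normal on $\mathcal K_n$, with information $\mathcal J_k$. Along it, the target is $a^\top\theta_0+\alpha/\sqrt n$.

The Hájek–Le Cam theorem [21, Theorem 3.11.5] says that, in such a family, the local asymptotic minimax risk of any estimator is at least $\int w\,dN(0,1/\mathcal J_k)$. By Proposition 3.4, $\mathcal J_k\to\|\Pi\zeta\|^2+\rho u^2$. By Lemma 3.5, this limit can be made arbitrarily close to $1/V(\rho)$. Fatou's lemma, applied to the normal densities, completes the proof. ∎

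## 4. Properties of the optimal procedure

### 4.1 Construction

Choose any integers $K=K_n\to\infty$ with $K\le\log\log n$ for large $n$. Put
$$L=\lceil\log^2n\rceil,\qquad T=L^2,\qquad N=T^4,\qquad n_0=\lceil n^{4/5}\rceil,\qquad \rho_n=B_n/n .$$

**Features.** Fix increasing finite partitions of $\mathsf X$ and of $\mathsf Y$ that generate their $\sigma$-fields. List the indicators of products of cells of $\mathsf Y$ as $\varphi_1,\varphi_2,\dots$, allowing repeats, so that $\varphi_j$ has window at most $j$. By martingale convergence and Lemma 3.1, the $D^{\varphi_j}$ span a dense subspace of $\mathcal S$. Write $\varphi=(\varphi_1,\dots,\varphi_K)^\top$, and let $m(\theta)$ be its stationary mean.

**Plain runs.** A plain run at $\theta$ simulates $(X_t,Y_t)$ from $X_0=x_*$ and returns the average of $\varphi$ over $L<t\le L+T$. Let $\hat m(\theta)$ be the mean of $n_0$ independent plain runs.

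**Ensemble runs.** A *design* is a pair $(\mathcal A,\lambda)$. Here $\mathcal A$ partitions paths according to the cells occupied by their last few states, and $\lambda$ is a positive rational probability vector on $\mathcal A$. List all designs, allowing repeats, so that design $e$ has at most $e$ cells and uses at most $e$ states.

An ensemble run at $\theta$ starts from $\mu_0=\delta_{x_*}$ and builds probability measures $\mu_t$ on paths. For $t=1,\dots,L+T$ and each $A\in\mathcal A$ with $\mu_{t-1}(A)>0$:

- draw $n_A=\lceil N\lambda(A)\rceil$ paths independently from $\mu_{t-1}(\cdot\mid A)$;
- extend each by one call;
- give each the weight $\mu_{t-1}(A)/n_A$.

The run returns
$$\frac1T\sum_{t=L+1}^{L+T}\mu_t(f),$$
where $f(x_{0:t})$ is the expectation of $\varphi$ at time $t$ given the latent path. Each coordinate of $f$ is a product of known $G_\theta$-probabilities. For $e\le K$, a run uses at most $b_n=(L+T)(N+K)$ calls.

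**The procedure.**

1. *Locate.* Let $\bar\varphi^{\,0}$ be the average of $\varphi$ over the first $n_0$ observations. Put $\beta=n^{-1/(20d)}$, and take any $\tilde\theta_0\in\Theta$. For $j=1,\dots,8d$, let $\tilde\theta_j$ minimize $|\hat m(\theta)-\bar\varphi^{\,0}|$ over the points of $\Theta\cap\beta^j\mathbb Z^d$ within distance $\beta^{j-2}$ of $\tilde\theta_{j-1}$. Set $\tilde\theta=\tilde\theta_{8d}$.

2. *Measure.* Use fresh runs. Let $\hat J$ be the $K\times d$ matrix of forward difference quotients of $\hat m$ at $\tilde\theta$, with step $n^{-1/5}$. Let $\hat\Sigma$ be $T$ times the sample covariance of $n_0$ plain runs at $\tilde\theta$. For each $e\le K$, let $\hat\Gamma_e$ be $NT$ times the sample covariance of $n_0$ ensemble runs at $\tilde\theta$ with design $e$.

3. *Optimize.* Let $(c,e)$ attain
$$\hat V_n=\min\big\{c^\top(\hat\Sigma+\hat\Gamma_e/\rho_n)c\ :\ \hat J^\top c=a,\ |c|\le K,\ e\le K\big\}.$$
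Put $\psi=c^\top\varphi$.

4. *Correct.* Spend the remaining budget on $R$ ensemble runs at $\tilde\theta$ with design $e$, allotting $b_n$ calls to each. Let $Z_j$ be $c^\top$ times the output of run $j$. Return
$$\hat\tau_n=a^\top\tilde\theta+\frac1{n-n_0}\sum_{t=n_0+1}^n\psi_t-\frac1R\sum_{j=1}^RZ_j .\tag{4.1}$$

If a step is undefined or would exceed the budget, return arbitrary values.

We call Steps 1–3 the *pilot*. Each lattice in Step 1 has $O(n^{1/10})$ points, so the pilot uses $n^{9/10+o(1)}$ calls. Hence $RNT/B_n\to1$. The remaining work is at most a power of $\log n$ per call.

### 4.2 Preliminary analysis

In the next two lemmas, $Z$ is the output of one ensemble run at $\theta$ for a scalar window function $\psi$, and $|\theta-\theta_0|\le n^{-1/3}$.

**Lemma 4.1.** *Let $\psi$ have window at most $K$, with $|\psi|\le1$. Fix a tilt $h$, and let $H$ be the sum of the $H_b$ over the calls of the run. Uniformly in $\psi$, $\theta$ and the design,*
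$$EZ=m_\psi(\theta)+O(r^{L-K}),\qquad \operatorname{Cov}(Z,H)=\langle D^\psi,h_{\theta_0}\rangle+O(n^{-1/4}).$$

*Proof.* See Appendix D. ∎

**Lemma 4.2.** *For every fixed $\psi$ and $\varepsilon>0$, there is a design such that*
$$\limsup_n\ \sup_\theta\ NT\operatorname{Var}Z\le M(D^\psi)^2+\varepsilon .$$

*Proof.* See Appendix D. ∎

Write $\tilde O(x_n)$ for a term that is $O_P(x_n\log^Cn)$ for some $C$. We use Davydov's inequality [5] in the following form. The null process is geometrically mixing, so a stationary sequence $f_t$ that depends on $k$ consecutive coordinates satisfies
$$\operatorname{Var}\Big(\frac1n\sum_{t=1}^nf_t\Big)\le\frac{Ck\|f\|_{L^3}^2}{n}.\tag{4.2}$$

Let $J=\langle D^\varphi,s^\top\rangle$. Given the pilot, define
$$\gamma_n=NT\operatorname{Var}Z_1,\qquad V_n=\|D^\psi\|^2+\gamma_n/\rho_n .$$

**Proposition 4.3.** *Under the null,*
$$|\tilde\theta-\theta_0|=\tilde O(n^{-2/5}),\qquad \langle D^\psi,s\rangle=a+\tilde O(n^{-3/20}),$$
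*and both $V_n$ and $\hat V_n$ converge in probability to $V(\rho)$.*

*Proof.* *Location.* By (3.3) with $p$ of order $\log^2(1/|\delta|)$, each $m_{\varphi_j}$ is differentiable at $\theta_0$. Since $\mathcal I$ is nonsingular and the $D^{\varphi_j}$ span a dense subspace of $\mathcal S$, the first $K_0$ rows of $J$ have rank $d$ for some $K_0$. By compactness, continuity and identifiability, finitely many features also separate $\theta_0$ from the complement of any neighborhood. Hence there is $c_0>0$ such that, for large $n$,
$$c_0|\theta-\theta_0|\le|m(\theta)-m(\theta_0)|\le|\theta-\theta_0|\log^Cn+n^{-1}\qquad(\theta\in\Theta).$$
The upper bound is (3.3) with $p=L$.

A plain run has bias $O(r^{L-K})$ in each coordinate. Hoeffding's inequality and a union bound give $\hat m-m=\tilde O(n^{-2/5})$ at all points visited. By (4.2), $\bar\varphi^{\,0}-m(\theta_0)=\tilde O(n^{-2/5})$.

We claim that $|\tilde\theta_j-\theta_0|=\tilde O(\beta^j)$. By induction, with probability tending to one, stage $j$ includes the lattice point nearest to $\theta_0$. Comparing $\tilde\theta_j$ with that point proves the claim, because $\beta^j\ge\beta^{8d}=n^{-2/5}$.

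*Measurements.* By (3.3),
$$\hat J-J=\tilde O\big(n^{1/5}(n^{-7/20}+n^{-2/5})\big)=\tilde O(n^{-3/20}).$$
Each $\hat\Gamma_e$ is within $\tilde O(n^{-2/5})$ of its conditional mean. By Lemma 3.2, ergodicity and (3.1), $\hat\Sigma$ is within $O_P(K^CT^{-1/2})$ of the Gram matrix of the $D^{\varphi_j}$. Since $|c|\le K$, the objective in Step 3 differs from its population version by $o_P(1)$, uniformly. In particular, $\hat V_n-V_n\to0$ and $J^\top c=a+\tilde O(n^{-3/20})$.

*Upper limit.* Fix $\varepsilon>0$. By density and the rank condition, there is a finite combination $\psi^\circ$ of features with $\langle D^{\psi^\circ},s\rangle=a$ and
$$\|D^{\psi^\circ}\|^2+M(D^{\psi^\circ})^2/\rho\le V(\rho)+\varepsilon .$$
Choose its design by Lemma 4.2. Changing its first $K_0$ coefficients by $\tilde O(n^{-3/20})$ makes it feasible in Step 3, and changes the objective by $o_P(1)$. So Step 3 is feasible with probability tending to one, and $\hat V_n\le V(\rho)+o_P(1)$.

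*Lower limit.* Fix $(v,u,h)$ with $a^\top v=1$, and put $\zeta=v^\top s+uh_{\theta_0}$. We have $\operatorname{Var}H\le b_n$ and $b_n/(NT)\to1$. By Lemma 4.1 and the Cauchy–Schwarz inequality,
$$
\begin{aligned}
1&=\langle D^\psi,\Pi\zeta\rangle-u\operatorname{Cov}(Z_1,H)+o_P(1)\\
&\le\|D^\psi\|\,\|\Pi\zeta\|+|u|\gamma_n^{1/2}+o_P(1)\\
&\le V_n^{1/2}\big(\|\Pi\zeta\|^2+\rho u^2\big)^{1/2}+o_P(1).
\end{aligned}
$$
Lemma 3.5 gives $V_n\ge V(\rho)-o_P(1)$. ∎

### 4.3 Proof of Theorem 2.4(ii)

Work under the null. By (3.3) and Proposition 4.3,
$$m_\psi(\tilde\theta)-m_\psi(\theta_0)=a^\top(\tilde\theta-\theta_0)+\tilde O(n^{-11/20}).$$
Insert this in (4.1), and use (3.1) and Lemma 4.1. With $Z_j^\circ=Z_j-E[Z_j\mid\text{pilot}]$, we get
$$\sqrt n(\hat\tau_n-a^\top\theta_0)=\frac1{\sqrt n}\sum_{t=n_0+1}^nD_t^\psi-\frac{\sqrt n}R\sum_{j=1}^RZ_j^\circ+o_P(1).\tag{4.3}$$

Order the randomness as follows: the process up to time $n_0$, then the pilot, then the $R$ runs, then the remaining data. Treat each run, together with its idle calls and added variables, as one step. The two sums in (4.3) then form a martingale. So does $\Delta_n$ from Proposition 3.6, after dropping $o(n)$ terms whose sum is $o_P(1)$.

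Apply (4.2) to the conditional expectations of $D_t^{\varphi_i}D_t^{\varphi_j}$ and $D_t^{\varphi_i}\zeta_t$ given $\mathcal F_{t-1}$. Their $L^3$ norms are $O(K^2)$ by Lemma 3.1. Since $|c|\le K$, the predictable variation of (4.3) is
$$\|D^\psi\|^2+\frac{n\gamma_n}{RNT}+o_P(1)=V(\rho)+o_P(1).$$
By Lemma 4.1, its predictable covariation with $\Delta_n$ is
$$\langle D^\psi,v^\top s+uh_{\theta_0}\rangle-u\operatorname{Cov}(Z_1,H)+o_P(1)=a^\top v+o_P(1).$$
The predictable variation of $\Delta_n$ is $\mathcal J+o_P(1)$. The conditional fourth moments of all the increments sum to $\tilde O(1/n)$.

The martingale central limit theorem [11, Corollary 3.1] now gives joint asymptotic normality of (4.3) and $\Delta_n$. By Proposition 3.6 and Le Cam's third lemma,
$$\sqrt n(\hat\tau_n-a^\top\theta_0)\Rightarrow N(a^\top v,V(\rho))$$
under $(v,u,h)$. Contiguity carries the convergence of $\hat V_n$ to the alternative. ∎

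### 4.4 Proofs of Theorem 2.5 and Corollary 2.6

*Theorem 2.5(a).* Section 3.3 treats one tilt at a time. The lower bound therefore follows from the memory-one form of Lemma 3.5, and $V^{(1)}\le V$ follows from (3.4).

For countable $\mathsf X$, let a design partition the current state into finitely many singletons and a remainder. Treat the remainder as before. For a singleton $A=\{x\}$, make $n_A$ calls at $x$. Extend *every* path in $A$ by *each* of the outputs, dividing its weight by $n_A$. Appendix D shows that Lemma 4.1 then holds for memory-one tilts, and that Lemma 4.2 holds with $M^{(1)}$. Proposition 4.3 and Section 4.3 apply without further change.

*Theorem 2.5(b).* By independence,
$$E[D^\psi\mid X_1,Y_1]=\sum_{t=1}^k(E[\psi_t\mid Y_1]-m_\psi).$$
So for $\xi\in\mathcal S$, the variable $b=E[\xi\mid X_1,Y_1]$ is a centered function of $Y_1$. Every such function in $L^2$ lies in $\mathcal S$. Moreover,
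$$\langle\xi,s\rangle=\langle b,\dot l\rangle,\qquad \|b\|\le\|\xi\|,\qquad M(b)=M^{(0)}(b)=M^{(0)}(\xi)\le M(\xi).$$
Hence $V(\rho)$ and $V^{(0)}(\rho)$ both equal the minimum of $\langle b,(\mathrm{Id}+A/\rho)b\rangle$ subject to $\langle b,\dot l\rangle=a$. This minimum is $a^\top\mathcal I_\rho^{-1}a$. The memory-zero form of Lemma 3.5 gives the last claim. ∎

*Corollary 2.6.* For (a), put $\xi=\xi_*$ in (2.4).

For (b), Proposition 4.3 gives $\langle D^\psi,\xi_*\rangle\to V(\infty)$. Therefore
$$\|D^\psi-\xi_*\|^2+\gamma_n/\rho_n=V_n-V(\infty)+o_P(1)=o_P(1).$$
So the second sum in (4.3) vanishes. In the first sum, $D^\psi$ may be replaced by $\xi_*$. To see this, approximate $\xi_*$ by a fixed finite combination $D^{\psi^\circ}$, and apply (4.2) to the predictable variation of the martingale with increments $D_t^\psi-D_t^{\psi^\circ}$. Now run the procedure once for each coordinate of $\theta$, with budget $\lfloor B_n/d\rfloor$.

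For (c), $s$ is a function of $(X_0,X_1)$. If $M^{(1)}(\xi)=0$, then $E[\xi\mid X_0,X_1]=0$, so $\langle\xi,s\rangle=0\ne a$. The minimizer thus has $M^{(1)}>0$, which gives the strict inequality. If $V^{(1)}(\rho)$ stayed bounded as $\rho\to0$, a weak limit of minimizers would be feasible and have $M^{(1)}=0$. This is impossible. ∎

## References

[1] Altissimo, F. and Mele, A. (2009). Simulated non-parametric estimation of dynamic models. *Rev. Econom. Stud.* 76, 413–450.

[2] Bickel, P. J. and Ritov, Y. (1993). Efficient estimation using both direct and indirect observations. *Theory Probab. Appl.* 38, 194–213.

[3] Bickel, P. J., Ritov, Y. and Rydén, T. (1998). Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. *Ann. Statist.* 26, 1614–1635.

[4] Carrasco, M., Chernov, M., Florens, J.-P. and Ghysels, E. (2007). Efficient estimation of general dynamic models with a continuum of moment conditions. *J. Econometrics* 140, 529–573.

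[5] Davydov, Y. A. (1968). Convergence of distributions generated by stationary stochastic processes. *Theory Probab. Appl.* 13, 691–696.

[6] Deligiannidis, G., Doucet, A. and Pitt, M. K. (2018). The correlated pseudomarginal method. *J. R. Stat. Soc. B* 80, 839–870.

[7] Forneron, J.-J. (2019). A scrambled method of moments. arXiv:1911.09128.

[8] Gallant, A. R. and Tauchen, G. (1996). Which moments to match? *Econometric Theory* 12, 657–681.

[9] Gouriéroux, C., Monfort, A. and Renault, E. (1993). Indirect inference. *J. Appl. Econometrics* 8, S85–S118.

[10] Greenwood, P. E. and Wefelmeyer, W. (1995). Efficiency of empirical estimators for Markov chains. *Ann. Statist.* 23, 132–143.

[11] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application.* Academic Press.

[12] He, D., Ionides, E. L. and King, A. A. (2010). Plug-and-play inference for disease dynamics: measles in large and small populations as a case study. *J. R. Soc. Interface* 7, 271–283.

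[13] Huber, G. A. and Kim, S. (1996). Weighted-ensemble Brownian dynamics simulations for protein association reactions. *Biophys. J.* 70, 97–110.

[14] Kaji, T., Manresa, E. and Pouliot, G. (2023). An adversarial approach to structural estimation. *Econometrica* 91, 2041–2063.

[15] Lee, L.-F. (1995). Asymptotic bias in simulated maximum likelihood estimation of discrete choice models. *Econometric Theory* 11, 437–483.

[16] Nickl, R. and Pötscher, B. M. (2010). Efficient simulation-based minimum distance estimation and indirect inference. *Math. Methods Statist.* 19, 327–364.

[17] Ning, N., Ionides, E. L. and Ritov, Y. (2020). Scalable Monte Carlo inference and rescaled local asymptotic normality. arXiv:2007.00723.

[18] Olsson, J. and Rydén, T. (2008). Asymptotic properties of particle filter-based maximum likelihood estimators for state space models. *Stochastic Process. Appl.* 118, 649–680.

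[19] Park, J. (2023). Scalable simulation-based inference for implicitly defined models using a metamodel for Monte Carlo log-likelihood estimator. arXiv:2311.09446.

[20] Swensen, A. R. (1985). The asymptotic distribution of the likelihood ratio for autoregressive time series with a regression trend. *J. Multivariate Anal.* 16, 54–70.

[21] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

[22] van Handel, R. (2009). The stability of conditional Markov processes and Markov chains in random environments. *Ann. Probab.* 37, 1876–1925.

[23] Webber, R. J., Aristoff, D. and Simpson, G. (2020). A splitting method to reduce MCMC variance. arXiv:2011.13899.

[24] Yıldırım, S., Andrieu, C. and Doucet, A. (2018). Scalable Monte Carlo inference for state-space models. arXiv:1809.02527.

**Table 1. Notation**

| Symbol | Meaning |
|---|---|
| $B_n$, $\rho$ | Number of calls, and the limit of $B_n/n$ |
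| $s$ | Score of one step of $(X,Y)$, Assumption 2.1 |
| $D^\psi$ | Martingale increment of $\psi$, Eqn. (2.1) |
| $\mathcal S$, $\Pi$ | Closure of the $D^\psi$, and the projection onto it |
| $\mathcal I$ | Fisher information per observation, Eqn. (2.2) |
| $M$, $V(\rho)$ | Monte Carlo seminorm and efficiency bound, Eqns. (2.3)–(2.4) |
| $(v,u,h)$ | Local alternative, Definition 2.3 |
| $K,L,T,N$ | Number of features, burn-in, run length and ensemble size |
| $\hat\tau_n$ | The estimator, Eqn. (4.1) |

## Appendix A. Proofs of Lemmas 3.1 and 3.2

**Lemma 3.1.** For $j\ge k$, the Markov property gives
$$|E[\psi_{t+j}\mid\mathcal F_t]-m_\psi|\le\min\{2,\,CW(X_t)r^{j-k}\}.\tag{A.1}$$
The $L^q$ norm of the left side is thus at most $C_qr^{(j-k)/q}$. Summing over $j$ bounds $U_t$, and (3.1) is a rearrangement of (2.1). Each term of $U_t$ depends only on $X_t$ and the last $k-1$ observations. Continuity follows by dominated convergence in the series.

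By stationarity, $\langle D^\psi,\xi\rangle=\sum_{t\le p}E[\psi_p\xi_t]$. By (A.1), a term with $t\le0$ is at most $C\|\xi\|r^{(p-t-k)/2}$ in absolute value. This proves (3.2). ∎

**Lemma 3.2.** For densities $p_\theta$ and $p_0$ of $P_\theta(x)$ and $P_{\theta_0}(x)$, write
$$p_\theta-p_0=2\sqrt{p_0}\,(\sqrt{p_\theta}-\sqrt{p_0})+(\sqrt{p_\theta}-\sqrt{p_0})^2 .$$
Since $\Theta$ is bounded, Assumption 2.1(2) gives
$$\|P_\theta(x)-(1+\delta^\top s)P_{\theta_0}(x)\|_{TV}\le CW(x)|\delta|^2.\tag{A.2}$$
The one-step bound follows. The bound for $h_\theta$ holds because $h_\theta$ is a Lipschitz function of the first two moments of $h$ under $Q_\theta(x,\cdot)$.

For path laws, use the telescoping identity
$$P_\theta^{\otimes p}-P_{\theta_0}^{\otimes p}=\sum_{j=1}^pP_\theta^{\otimes(j-1)}\otimes(P_\theta-P_{\theta_0})\otimes P_{\theta_0}^{\otimes(p-j)}.$$
Together with $Q_\theta^tW\le CW$, it gives the bound $Cp|\delta|$.

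Now start from $\pi_{\theta_0}$ and integrate $\psi_p$. The left side becomes $m_\psi(\theta)-m_\psi+O(r^{p-k})$. In term $j$, replace $P_\theta-P_{\theta_0}$ by $\delta^\top s\,P_{\theta_0}$. By (A.2), this costs $C|\delta|^2$. Then replace $P_\theta^{\otimes(j-1)}$ by $P_{\theta_0}^{\otimes(j-1)}$. By Hölder's inequality, this costs at most
$$C|\delta|\int W(x_{j-1})^{1/4}\,d\big|P_\theta^{\otimes(j-1)}-P_{\theta_0}^{\otimes(j-1)}\big|\le C|\delta|(p|\delta|)^{3/4}.$$
What remains is $\delta^\top\sum_{j=1}^pE[\psi_ps_j]$. Apply (3.2). ∎

## Appendix B. Proof of Lemma 3.3

We choose an integer $q$, then $\eta>0$, then an integer $m$, and we set $\kappa=qm$.

For $0\le j\le\kappa$, let $Z_j$ be the conditional expectation of $Z$ given all the $Y_t$ and the $X_t$ with $t\le j$ or $t\ge k-j$. This is a martingale bounded by one. So for some $j\in\{0,q,\dots,(m-1)q\}$,
$$E(Z_{j+q}-Z_j)^2\le1/m .$$

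Introduce the following variables:

- $O=(X_j,X_{k-j})$, the outer states;
- $I=(X_t,Y_t)_{j+q\le t\le k-j-q}$, the inner block, whose observations we call $Y''$;
- $Y'$, the $2q$ observations at times in $[j,j+q)\cup(k-j-q,k-j]$.

By the Markov property, $Z_j=F_1(O,Y',Y'')$ and $Z_{j+q}=F_2(I)$, where $|F_1|,|F_2|\le1$.

Let $\tilde P$ be the law obtained by replacing $Y'$ with i.i.d. draws from $\nu$, independent of everything else. Then $dP/d\tilde P=\Lambda$, where $\Lambda$ is the product of the $g(X_t,Y_t)$ over these $2q$ times. Splitting on the event $\{\Lambda<\eta\}$ gives
$$\tilde E|F_1-F_2|\le2\tilde P(\Lambda<\eta)+\eta^{-1}E|F_1-F_2|\le4q\,(\pi_{\theta_0}\otimes\nu)\{g<\eta^{1/(2q)}\}+\eta^{-1}m^{-1/2}.$$

By Assumption 2.1(1), the law of $(O,I)$ is within $Cr^q$ in total variation of the law under which $O\sim\pi_{\theta_0}\otimes\pi_{\theta_0}$ is independent of $I$. Under $\tilde P$, the vector $Y'$ is independent of both. By Fubini's theorem, there are fixed values $o$ and $y'$ such that $\phi=F_1(o,y',Y'')$ satisfies
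$$E|Z_{j+q}-\phi|\le Cr^q+4q\,(\pi_{\theta_0}\otimes\nu)\{g<\eta^{1/(2q)}\}+\eta^{-1}m^{-1/2}.$$
Since $g>0$, choosing $q$, $\eta$ and $m$ in that order makes the right side at most $\varepsilon$. These choices do not depend on $k$ or $Z$.

Finally, $\phi$ is a function of the observations. Conditioning on the $\sigma$-field that defines $Z_0$ gives $E|Z_0-\phi|\le\varepsilon$. ∎

## Appendix C. Proof of Lemma 3.5

For $\rho=\infty$, the claim is $\min_{a^\top v=1}v^\top\mathcal Iv=1/(a^\top\mathcal I^{-1}a)$. So let $\rho<\infty$.

In the three cases, let $\mathcal C$ be $\mathcal X_0$, $\sigma(X_0)$ or the trivial $\sigma$-field, respectively. Put
$$\mathcal B=\big\{\eta\in L^2(\mathcal C\vee\sigma(X_1)):E[\eta\mid\mathcal C]=0,\ E[\eta^2\mid\mathcal C]\le1\big\}.$$
This is a closed, bounded, convex and symmetric subset of $\mathcal H$. By the conditional Cauchy–Schwarz inequality, the relevant seminorm is $M(\xi)=\max_{\eta\in\mathcal B}\langle\xi,\eta\rangle$.

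*The $h_{\theta_0}$ are dense in $\mathcal B$.* The map $h\mapsto h_{\theta_0}$ extends to a $1$-Lipschitz map on $L^2(\mathcal C\vee\sigma(X_1))$, and bounded functions of finitely many states are dense in that space. If $\eta\in\mathcal B$ has conditional variance $\sigma^2$ bounded away from one, it is the image of $\eta/\sqrt{1-\sigma^2}$. Such $\eta$ are dense in $\mathcal B$.

The right side of (3.4) therefore equals
$$\mathcal J_*=\inf\big\{\|\Pi(v^\top s-\omega)\|^2+\rho u^2\ :\ a^\top v=1,\ u\ge0,\ \omega\in u\mathcal B\big\}.$$

*One inequality.* For $\xi$ feasible in (2.4) and $(v,\omega,u)$ feasible here,
$$1=\langle\xi,\Pi(v^\top s-\omega)\rangle+\langle\xi,\omega\rangle\le\|\xi\|\,\|\Pi(v^\top s-\omega)\|+uM(\xi).$$
The Cauchy–Schwarz inequality gives $\mathcal J_*V(\rho)\ge1$.

*The reverse inequality.* The problem defining $\mathcal J_*$ is convex, and it is coercive because $\mathcal I$ is nonsingular. So it has a minimizer $(v,\omega,u)$. Put $\xi^\circ=\Pi(v^\top s-\omega)$.

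Varying $v$ gives $\langle\xi^\circ,s\rangle=\chi a$ for a scalar $\chi$. Varying $(\omega,u)$ in its convex cone gives
$$\langle\xi^\circ,\omega\rangle=\rho u^2,\qquad \langle\xi^\circ,\eta\rangle\le\rho u\quad(\eta\in\mathcal B).$$
Hence $M(\xi^\circ)\le\rho u$, and
$$\chi=\langle\xi^\circ,v^\top s\rangle=\|\xi^\circ\|^2+\rho u^2=\mathcal J_* .$$
So $\xi^\circ/\mathcal J_*$ is feasible in (2.4), with value at most $1/\mathcal J_*$. ∎

## Appendix D. Proofs of Lemmas 4.1 and 4.2

For any simulator, tilted or not, and any bounded function $\phi$ of the path,
$$E[\mu_t(\phi)\mid\text{past}]=\mu_{t-1}(Q\phi).\tag{D.1}$$
The conditional variance is
$$\sum_A\frac{\mu_{t-1}(A)^2}{n_A}\operatorname{Var}_A(\phi),\tag{D.2}$$
where $\operatorname{Var}_A$ refers to drawing a path from $\mu_{t-1}(\cdot\mid A)$ and extending it once. So $E\mu_t$ is the law of a single trajectory from $x_*$. For a fixed design, summing martingale increments gives
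$$\operatorname{Var}\mu_t(\phi)\le Ct\|\phi\|_\infty^2/N.\tag{D.3}$$

**Lemma 4.1.** By (D.1), $Z$ has the same mean as $\bar\psi=T^{-1}\sum_{t=L+1}^{L+T}\psi_t$ along a single trajectory. Ergodicity gives the first claim.

This equality of means holds under every $Q^\varepsilon$. The likelihood ratio of a run is $\prod_b(1+\varepsilon H_b)$. Differentiating at $\varepsilon=0$ gives
$$\operatorname{Cov}(Z,H)=\frac1T\sum_{t=L+1}^{L+T}\sum_{j=1}^tE_{\theta,x_*}[\psi_t\,h_{\theta,j}],$$
where $h_{\theta,j}$ is $h_\theta$ evaluated at the $j$th transition.

By Lemma 3.2, replacing $\theta$ by $\theta_0$ costs $O(T^Cn^{-1/3})$. By (A.1), the terms with $j\le t-L/2$ total $O(r^{L/2-K})$. The other terms involve only times after $L/2-\ell$, so each is within $O(r^{L/2-\ell})$ of its stationary value. By (3.2), each inner sum is then $\langle D^\psi,h_{\theta_0}\rangle$, up to an error smaller than any power of $1/n$. ∎

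**Lemma 4.2.** Fix $\psi$, with window $k$, and a design. Put
$$\Phi_t(x_{0:t})=E_\theta\Big[\sum_{j=\max(t,L+1)}^{L+T}\psi_j\ \Big|\ X_{0:t}=x_{0:t}\Big],\qquad \Phi=\sum_{j\ge1}\big(E[\psi_j\mid\mathcal X_1]-m_\psi\big).$$
Then $\Phi-E[\Phi\mid\mathcal X_0]=E[D^\psi\mid\mathcal X_1]$. Hence $M(D^\psi)=E\operatorname{sd}(\Phi\mid\mathcal X_0)$.

*Reduction to one trajectory.* By (D.1),
$$T(Z-EZ)=\sum_t\big(\mu_t(\Phi_t)-E[\mu_t(\Phi_t)\mid\text{past}]\big).$$
Regard each cell $A$ as an event in $\mathcal X_0$. Let $c_{t,A}$ be $E[\Phi\mid A]$ plus $m_\psi$ times the number of terms in $\Phi_t$, with $E[\Phi\mid A]=0$ if $P(A)=0$.

In (D.2), bound the variance by the mean square about $c_{t,A}$. This gives
$$\mu_{t-1}(A)^2\operatorname{Var}_A(\Phi_t)\le\mu_{t-1}(A)\;\mu_{t-1}\big(1_A\,Q_\theta(\Phi_t-c_{t,A})^2\big).$$
By (D.3), the covariance of the two factors on the right is $O(T^3/N)=o(1)$. Therefore
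$$NT\operatorname{Var}Z\le\frac1T\sum_{t=1}^{L+T}\sum_A\frac{P_{\theta,x_*}(A_{t-1})\,E_{\theta,x_*}\big[1_{A_{t-1}}(\Phi_t-c_{t,A})^2\big]}{\lambda(A)}+o(1),\tag{D.4}$$
where $A_{t-1}$ is the event that the path up to time $t-1$ lies in $A$.

*Passing to $\theta_0$.* Suppose two laws are within $\varepsilon$ in total variation and $|F|\le c$. Then bounded versions of their conditional expectations of $F$ differ by at most $2c\varepsilon$ in $L^1$. To see this, integrate against the sign of the difference and change the measure twice. With Lemma 3.2, it follows that replacing $\theta$ by $\theta_0$ in (D.4), including inside $\Phi_t$, costs $O(T^Cn^{-1/3})$.

*The limit.* At $\theta_0$, (A.1) and $Q^tW(x_*)\le C$ bound all the summands of (D.4) uniformly. So the $2L$ indices outside $(L,T]$ contribute $O(L/T)$.

For $L<t\le T$, the function $\Phi_t$ depends only on the last $k$ states. We may pass to the stationary law at a cost of $O(T^2r^L)$. By (A.1), the centered $\Phi_t$ is then within $O(r^{L/2})$ in $L^2$ of a shift of $\Phi$. Hence
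$$\limsup_n\ \sup_\theta\ NT\operatorname{Var}Z\le\sum_A\frac{P(A)^2\operatorname{Var}(\Phi\mid A)}{\lambda(A)}.$$
The infimum over $\lambda$ is $\big(E\operatorname{sd}(\Phi\mid\mathcal A)\big)^2$. As the partitions increase to $\mathcal X_0$, martingale convergence shows that this tends to $M(D^\psi)^2$. ∎

**The modified run of Section 4.4.** For first-order simulators, (D.1) and (D.3) still hold. So Lemma 4.1 holds for tilts with memory one.

A singleton $A=\{x\}$ contributes at most
$$\frac1{n_A}\int\Big[\mu_{t-1}\big(1_A\,(\Phi_t(\cdot,x')-c_{t,A})\big)\Big]^2Q_\theta(x,dx')$$
to the conditional variance. By (D.3), the mean of the integral is
$$P_{\theta,x_*}(A_{t-1})\,E_{\theta,x_*}\Big[1_{A_{t-1}}\big(E_{\theta,x_*}[\Phi_t\mid X_{t-1},X_t]-c_{t,A}\big)^2\Big]+O(T^3/N).$$
Thus, on singletons, (D.4) holds with $\Phi_t$ replaced by this conditional expectation. The total variation bound for conditional expectations justifies the same two passages, to $\theta_0$ and to stationarity. In the limit, $\Phi$ is replaced by $E[\Phi\mid X_0,X_1]$, whose centered version given $X_0$ is $E[D^\psi\mid X_0,X_1]$.

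The remainder cell $A$ adds $P(A)\operatorname{sd}(\Phi\mid A)\le P(A)^{1/2}\|\Phi\|$ to the sum of weighted standard deviations. This vanishes as the singletons exhaust $\mathsf X$. So Lemma 4.2 holds with $M^{(1)}(D^\psi)$. ∎
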